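\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newcommand{\rr}{\mathbb R}
\newcommand{\nn}{\mathbb N}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ez}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\cp}{\mathcal P}
\newcommand{\cm}{\mathcal M}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Polynomial Coordinates and Besov and Triebel-Lizorkin Spaces
of All Positive Orders on RD-Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 46E36;
Secondary 30L05, 41A17, 42B35.
\endgraf {\it Key words and phrases.} Doubling metric space, Markov inequality,
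Assouad embedding, Besov space, Triebel-Lizorkin space, average on ball.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,d)$ be a doubling and uniformly perfect metric space. We construct an
injective map $U:X\to\rr^M$ such that the polynomials in $U$, of every degree,
satisfy the Markov inequality on all balls with respect to the original metric $d$.
After an affine normalization, $U$ is uniformly Lipschitz on each ball and has a
uniformly H\"older continuous inverse. No other metric spaces have such coordinates.
As an application, on every RD-space the known Besov and Triebel-Lizorkin spaces of
order $\alpha\in(0,1)$ extend to a scale of all orders $\alpha\in(0,\infty)$. These
spaces are characterized by the differences between functions and their weighted
averages on balls. They contain smooth bump functions at all scales, interpolate as
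on $\rr^n$, and their bounded elements form algebras. No Poincar\'e inequality, heat
kernel or group structure is assumed.
\end{abstract}

\section{Introduction}\label{s1}

Besov and Triebel-Lizorkin spaces of smoothness order less than $1$ are well
understood on spaces of homogeneous type. Han, M\"uller and Yang \cite{hmy} developed
their theory on RD-spaces, and Koskela, Yang and Zhou \cite{kyz} described them by
pointwise inequalities in the manner of Haj\l asz \cite{h96}. These definitions
compare a function with constants. Above order $1$ they contain only constant
functions as soon as a suitable Poincar\'e inequality holds; see \cite[Section 4]{gkz}.

Following Alabern, Mateu and Verdera \cite{amv}, Dai, Gogatishvili, Yang and Yuan
\cite{dgyy} took up the question of how to reach arbitrary orders. They characterized
the spaces of order $\alpha\in(0,2\ell)$ on $\rr^n$ by the differences
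$f-B_{\ell,2^{-k}}f$, where $B_{\ell,t}$ is a combination of ball averages that
reproduces the polynomials of degree less than $2\ell$. They proposed the same formula
as a definition on spaces of homogeneous type. Their proof uses the Fourier transform,
and it does not show that the resulting spaces contain any non-constant function in
the general setting.

There are several other approaches. Liu, Lu and Wheeden \cite{llw} defined higher
order Sobolev spaces on metric spaces on which a class of polynomials is given.
Jonsson and Wallin \cite{jw} treated the subsets of $\rr^n$ that preserve the Markov
inequality, and Kerkyacharian and Petrushev \cite{kp} treated spaces with a Gaussian
heat kernel. Recently, Kurowski \cite{ku} proposed a definition by multipoint
inequalities. The work closest to ours is that of Triebel \cite{t05}. He embedded a
snowflake $(X,d^\theta)$, $\theta<1$, of a compact Ahlfors regular space into a
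Euclidean space by the theorem of Assouad \cite{as}, and pulled back the Besov spaces
of the image. Such coordinates are only H\"older continuous with respect to $d$.
Hence functions of arbitrarily high order need not be Lipschitz, and the scale need
not agree with the known one at orders between $\theta$ and $1$. One cannot take
$\theta=1$, since a ball of the Heisenberg group has no bi-Lipschitz embedding into a
Euclidean space (see \cite{se}).

The purpose of this article is to show that snowflaking becomes unnecessary if the
coordinates may be normalized on each ball by an arbitrary \emph{affine} map. This
produces Lipschitz polynomials, and with them spaces of every positive order, on all
RD-spaces.

We first recall some notions. Throughout, $(X,d)$ is a metric space with at least two
points, functions are real-valued and $B(x,r):=\{y:\ d(x,y)\le r\}$. A radius
$r\in(0,\infty)$ is \emph{admissible} if $r\le\diam X$. The space is \emph{doubling}
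with constant $D$ if each ball is covered by $D$ balls of half the radius. It is
\emph{uniformly perfect} with constant $\kappa\in(0,1)$ if, for each $x$ and each
admissible $r$, some $y$ satisfies $\kappa r\le d(x,y)\le r$. Connected spaces are
uniformly perfect. We write $\|f\|_B:=\sup_B|f|$, and $\Lip(f;B)$ for the Lipschitz
constant of $f$ on $B$.

\begin{definition}\label{d-chart}
Let $\gamma\in[1,\infty)$. A map $U:X\to\rr^M$ is a \emph{Markov chart} of exponent
$\gamma$ if there are constants $C$ and $C_N$, $N\in\nn$, with the following property.
For each $x\in X$ and each admissible $r$ there is an invertible matrix $T_{x,r}$ such
that $U_{x,r}:=T_{x,r}(U-U(x))$ satisfies
\begin{equation}\label{C1}
\frac1C\left[\frac{d(y,z)}r\right]^\gamma\le|U_{x,r}(y)-U_{x,r}(z)|
\le C\,\frac{d(y,z)}r,\qquad y,z\in B(x,2r),
\end{equation}
and, for every polynomial $Q$ on $\rr^M$ of degree at most $N$,
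\begin{equation}\label{C2}
\sup_{|\xi|\le1}|Q(\xi)|\le C_N\|Q\circ U_{x,r}\|_{B(x,r)}.
\end{equation}
We put $\cp_N:=\{Q\circ U:\ \deg Q\le N\}$ and
$\mathcal D:=\{G\circ U:\ G\in C_c^\infty(\rr^M)\}$.
\end{definition}

The identity of $\rr^n$ is a Markov chart of exponent $1$, and the exponential
coordinates of the Heisenberg group form one of exponent $2$. The classes $\cp_N$ do
not depend on the matrices $T_{x,r}$, and \eqref{C1} and \eqref{C2} give the
\emph{Markov inequality}
\begin{equation}\label{markov}
\Lip(P;B(x,2r))\le\frac{C'_N}{r}\,\|P\|_{B(x,r)},\qquad P\in\cp_N.
\end{equation}
Our first main result is purely metric.

\begin{theorem}\label{t-chart}
A metric space has a Markov chart if and only if it is doubling and uniformly perfect.
In this case it has one of every exponent $\gamma\in(1,2)$. The dimension $M$ depends
only on $D$ and $\kappa$, and the constants depend only on $D$, $\kappa$, $\gamma$
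and $N$.
\end{theorem}

Now let $(X,d,\mu)$ be an \emph{RD-space}, that is, let $\mu$ be a doubling Borel
regular measure and let $X$ be uniformly perfect. The latter condition is equivalent
to the reverse doubling of $\mu$; see \cite{hmy}. After multiplying $d$ by a constant,
we assume that $\diam X\ge16$. Fix a Markov chart $U$. For $N\in\nn$ and $k\in\zz$, let
$$\omega_{N,k}f(x):=\inf_{P\in\cp_{N-1}}\fint_{B(x,2^{-k})}|f-P|\,d\mu.$$

\begin{definition}\label{d-spaces}
Let $\alpha\in(0,\infty)$. For a sequence $\{g_k\}_{k\ge0}$ of measurable functions,
put
$$\|\{g_k\}\|_\alpha:=\Big[\sum_{k\ge0}2^{k\alpha q}\|g_k\|_{L^p}^q\Big]^{1/q},
\qquad p\in(1,\infty],\ q\in(0,\infty],$$
in the Besov case, and
$$\|\{g_k\}\|_\alpha:=\Big\|\Big[\sum_{k\ge0}2^{k\alpha q}|g_k|^q\Big]^{1/q}
\Big\|_{L^p},\qquad p\in(1,\infty),\ q\in(1,\infty],$$
in the Triebel-Lizorkin case, with a supremum when $q=\infty$. The \emph{Besov space}
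$B^\alpha_{p,q}(X)$ and the \emph{Triebel-Lizorkin space} $F^\alpha_{p,q}(X)$, both
denoted by $A^\alpha_{p,q}$, consist of all $f\in L^p$ such that
$$\|f\|_{A^\alpha_{p,q}}:=\|f\|_{L^p}
+\|\{\omega_{\lfloor\alpha\rfloor+1,k}f\}\|_\alpha<\infty.$$
\end{definition}

For the identity chart of $\rr^n$ these are the classical spaces; see
\cite[Section 3.5]{t92}. The next theorem is the counterpart on RD-spaces of the
characterization in \cite{dgyy}.

\begin{theorem}\label{t-av}
For each $\ell\in\nn$ there are weighted averages
$$S_{\ell,k}f(x)=\fint_{B(x,2^{-k})}W_{\ell,k}(x,y)f(y)\,d\mu(y),\qquad k\ge0,$$
with weights bounded uniformly in $k$, which reproduce $\cp_{\ell-1}$ and have the
following property. For all $\alpha\in(0,\ell)$, all $p,q$ as in Definition
\ref{d-spaces} and all $f\in L^p$,
$$\|f\|_{A^\alpha_{p,q}}\sim\|f\|_{L^p}+\|\{f-S_{\ell,k}f\}\|_\alpha
\sim\|f\|_{L^p}+\|\{\omega_{\ell,k}f\}\|_\alpha.$$
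\end{theorem}

Let $\dot N^\alpha_{p,q}$ and $\dot M^\alpha_{p,q}$ be the Haj\l asz-Besov and
Haj\l asz-Triebel-Lizorkin spaces of \cite{kyz,gkz}. The Haj\l asz-Sobolev space
$M^{1,p}$ consists of all $f\in L^p$ for which some $g\in L^p$ satisfies
$|f(x)-f(y)|\le d(x,y)[g(x)+g(y)]$ outside a null set. None of these spaces involves
a chart.

\begin{theorem}\label{t-prop}
Let $\alpha\in(0,\infty)$ and let $p,q$ be as in Definition \ref{d-spaces}.

{\rm(i)} If $\alpha<1$, then $B^\alpha_{p,q}=L^p\cap\dot N^\alpha_{p,q}$ and
$F^\alpha_{p,q}=L^p\cap\dot M^\alpha_{p,q}$ with equivalent quasi-norms.

{\rm(ii)} $B^1_{p,1}\hookrightarrow M^{1,p}\hookrightarrow B^1_{p,\infty}$. In
particular, $B^\alpha_{\infty,q}$ consists of Lipschitz functions when $\alpha>1$.

{\rm(iii)} $\mathcal D\subset A^\alpha_{p,q}$, and $\mathcal D$ is dense if
$p,q<\infty$. For each $a\in X$ and all sufficiently small $r=2^{-k}$, there is
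$\psi\in\mathcal D$, independent of $\alpha,p,q$, which equals $1$ near $a$, vanishes
outside $B(a,r)$ and satisfies
$\|\psi\|_{A^\alpha_{p,q}}\sim r^{-\alpha}\mu(B(a,r))^{1/p}$.

{\rm(iv)} $(L^p,A^\alpha_{p,q})_{\vartheta,s}=B^{\vartheta\alpha}_{p,s}$ for all
$\vartheta\in(0,1)$ and $s\in(0,\infty]$.

{\rm(v)} For all $f,g\in A^\alpha_{p,q}\cap L^\infty$,
$$\|fg\|_{A^\alpha_{p,q}}\ls\|f\|_{A^\alpha_{p,q}}\|g\|_{L^\infty}
+\|f\|_{L^\infty}\|g\|_{A^\alpha_{p,q}}.$$
Moreover, $\Theta\circ f\in A^\alpha_{p,q}$ for every $\Theta\in C^\infty(\rr)$ with
$\Theta(0)=0$.
\end{theorem}

\begin{remark}
(i) By the example of the Heisenberg group, Theorem \ref{t-chart} fails for
$\gamma=1$.

(ii) From order $1$ on, the spaces may depend on the chart, as they depend on the
smooth structure on a manifold. For instance, $x\mapsto x+|x|/2$ is a Markov chart of
$\rr$ whose class $\mathcal D$ contains functions with a corner. The weights in Theorem
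\ref{t-av} are adapted to the chart. We make no claim about the unweighted averages
of \cite{dgyy}, or about spaces that are not uniformly perfect.

(iii) Some power of any quasi-metric is equivalent to a metric \cite{ms}, so the
results also apply to quasi-metric RD-spaces, with the order rescaled accordingly.

(iv) Fukano \cite{fu} recently proved that doubling spaces have almost bi-Lipschitz
Euclidean embeddings. Jung, Petitjean, Proch\'azka and Quilis \cite{jppq} approximated
Lipschitz maps on spaces of finite Nagata dimension by maps that are affine in an atlas
depending on the permitted error. What Theorem \ref{t-chart} adds is a single finite
system of coordinates which satisfies \eqref{C1} and \eqref{markov} at all scales.
\end{remark}

Theorem \ref{t-chart} is proved in Section \ref{s2}. The difficulty is that a sum of
bumps of unit slope over all scales is not Lipschitz. We construct the coordinates one
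after another. A bump is added to a coordinate only on those balls where it is already
close to an affine function of the earlier ones. There we first replace it by that
affine function, which halves a bound for its slope modulo the earlier coordinates.
The replacement is glued in without any increase of this bound, so the total cost is a
telescoping sum. A pigeonhole argument shows that enough bumps are added to separate
points.

Several ingredients are borrowed. The colouring of nets comes from \cite{as}, and the
gluing is a two-sided form of the familiar regularized maximum. Bounding a dimension by
the compactness of Lipschitz functions goes back to Cheeger \cite{ch} and Keith
\cite{ke}. The passage from degree $1$ to all degrees adapts the Euclidean result of
Jonsson, Sj\"ogren and Wallin \cite{jsw}. Theorems \ref{t-av} and \ref{t-prop} are
proved in Section \ref{s3} by the methods of local polynomial approximation (see
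\cite{jw,t92}).

Finally, we fix some notation. We write $a\ls b$ if $a\le Cb$ with $C$ independent of
the functions, points and scales involved, and $a\sim b$ if $a\ls b\ls a$. A set is
\emph{$s$-separated} if distinct points of it have distance at least $s$. We put
$$|f|_{x,r}:=\|f-f(x)\|_{B(x,r)},\qquad \dist_B(f,E):=\inf_{L\in E}\|f-L\|_B.$$

\section{Proof of Theorem \ref{t-chart}}\label{s2}

The main work is to construct the affine functions.

\begin{proposition}\label{p-lin}
Let $X$ be doubling and uniformly perfect, and let $\gamma\in(1,2)$. There are
$M=M(D,\kappa)$, $C=C(D,\kappa,\gamma)$ and an $(M+1)$-dimensional space $E$ of
functions on $X$, containing the constants, such that

{\rm(a)} $r\Lip(f;B(x,2r))\le C|f|_{x,r}$ for all $f\in E$, $x\in X$ and admissible $r$;

{\rm(b)} $|f|_{x,r}\le C(r/t)^\gamma|f|_{x,t}$ for all $f\in E$, $x\in X$ and
admissible $t\le r$;

{\rm(c)} for all $x\ne y$, some $f\in E$ satisfies $f(x)-f(y)=1$ and
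$|f|_{x,d(x,y)}\le C$.
\end{proposition}

We begin by fixing some parameters. By the theorem of Assouad \cite{as}, there are
$n\in\nn$ and $c\in(0,1]$, depending only on $D$, and functions $\Phi_1,\dots,\Phi_n$
with
$$c\,d(x,y)^{1/2}\le\max_i|\Phi_i(x)-\Phi_i(y)|\le d(x,y)^{1/2},\qquad x,y\in X.$$
Put
$$\theta:=\kappa/8,\qquad \ez:=2^{-12}c^2\theta,\qquad \delta:=\ez(\kappa/2)^M.$$
The integer $M$ will be chosen in terms of $D$ and $\kappa$. The scale ratio
$A\ge\max\{4/\ez^2,1/\delta\}$ will be chosen last. Fix an admissible $r_0$ and let
$$r_j:=A^{-j}r_0,\qquad \rho_j:=2^{10}\ez r_{j+1},\qquad B_j(x):=B(x,8r_j).$$

For $j\ge-1$, the function
$\phi_j^i(x):=\inf_{y}\{\rho_j^{1/2}\Phi_i(y)+d(x,y)\}$ is $1$-Lipschitz. Since
$\sqrt{\rho t}-t\le\rho/4$, it satisfies
$0\le\rho_j^{1/2}\Phi_i-\phi^i_j\le\rho_j/4$. As $\theta r_{j+1}/2=2\rho_j/c^2$, we get
\begin{equation}\label{sep}
\max_i|\phi^i_j(x)-\phi^i_j(y)|\ge\rho_j\qquad\text{if }d(x,y)\ge\theta r_{j+1}/2.
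\end{equation}
We also get $|\phi_j^i|_{a,2r_j}\le\sqrt{2\rho_jr_j}+\rho_j/4\le2r_j/\sqrt A\le\ez r_j$
for every $a\in X$.

\begin{lemma}\label{l-bump}
Let $j\ge0$, $1\le i\le n$, $a\in X$, and let $E$ be a space of functions with
$\dim E\le M$. There is a $2$-Lipschitz function $b$ which equals
$\phi^i_j-\phi^i_j(a)$ on $B(a,\theta r_j)$ and satisfies
$$\|b\|_{B(a,2r_j)}\le2\ez r_j,\qquad \dist_{B(a,r_j)}(b,E)\ge\delta r_j.$$
\end{lemma}

\begin{proof}
Write $r:=r_j$ and choose $y$ with $4\theta r\le d(a,y)\le r/2$. For $m=0,\dots,M$, let
$s_m:=\theta r(\kappa/2)^m$ and choose $z_m$ with $\kappa s_m\le d(y,z_m)\le s_m$. These
points satisfy $3\theta r\le d(a,z_m)\le r$, and their mutual distances are at least
$s_M\ge2\delta r$. Since $\dim E\le M$, some functional $\nu(f)=\sum_m\nu_mf(z_m)$ with
$\sum_m|\nu_m|=1$ vanishes on $E$. The function
$$\tau:=\sum_m(\operatorname{sgn}\nu_m)\,[\delta r-d(\cdot,z_m)]_+$$
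is $1$-Lipschitz, is bounded by $\delta r$, vanishes on $B(a,\theta r)$ and has
$\nu(\tau)=\delta r$. Take $b:=\phi^i_j-\phi^i_j(a)\pm\tau$, with the sign for which
$|\nu(b)|\ge\delta r$.
\end{proof}

\noindent{\bf Construction of one coordinate.} The data are a space $E$ of functions
containing the constants with $\dim E\le M$, an index $i\in\{1,\dots,n\}$, maximal
$6r_j$-separated sets $Z_j\subset X$ for $j\ge0$, and a number $G\ge200$ with
$A\ge18G^2/\ez$.

We define functions $v_j$, positive functions $\lambda_j$ and elements $L_{j,x}\in E$,
for $j\ge0$ and $x\in X$, such that
\begin{align}
\Lip(\log\lambda_j;X)&\le\frac1{32r_j},\label{I1}\\
\Lip(v_j-L_{j,x};B(x,t))&\le\lambda_j(x)\Big(1+\frac t{r_j}\Big),
\qquad 0<t\le8r_j.\label{I2}
\end{align}
By \eqref{I1}, $\lambda_j(y)\le2\lambda_j(x)$ whenever $d(x,y)\le16r_j$. We use this
without further mention.

Start with $v_0:=\phi^i_{-1}$, $\lambda_0:=1$ and $L_{0,x}:=0$. Suppose that level $j$
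has been defined, and write $r:=r_j$. Call $a\in Z_j$ \emph{active} if some $L_a\in E$
satisfies
\begin{equation}\label{active}
\|v_j-L_a\|_{B(a,2r)}\le\ez\lambda_j(a)r,\qquad
\Lip(v_j-L_a;B(a,2r))\le G\lambda_j(a).
\end{equation}
For an active $a$, fix such an $L_a$ and take $b$ from Lemma \ref{l-bump}. Put
$\lambda:=\lambda_j(a)$ and $h:=\ez\lambda r$. Let $\sigma(s):=s_+$ for $|s|\ge h$ and
$\sigma(s):=(s+h)^2/(4h)$ for $|s|\le h$. Then $\sigma'$ is non-negative,
non-decreasing and $1/(2h)$-Lipschitz, and
$$\sigma(s)-\sigma(-s)=s,\qquad\sigma'(s)+\sigma'(-s)=1.$$
On $B(a,2r)$, define
$$w:=L_a+\frac\lambda{16}b-v_j,\qquad \eta:=\frac\lambda8[d(\cdot,a)-r]_+,\qquad
w^\pm:=\pm w-\eta,$$
$$v_{j+1}:=v_j+\sigma(w^+)-\sigma(w^-),\qquad \chi:=\sigma'(w^+)+\sigma'(w^-),$$
$$\lambda_{j+1}:=\Big(1-\frac\chi2\Big)\lambda_j,\qquad
L_{j+1,x}:=[1-\chi(x)]L_{j,x}+\chi(x)L_a.$$
The balls $B(a,2r)$, $a\in Z_j$, are disjoint. Outside the active ones, put $\chi:=0$,
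$v_{j+1}:=v_j$, $\lambda_{j+1}:=\lambda_j$ and $L_{j+1,x}:=L_{j,x}$.

Since $\eta\ge0$, we have $0\le\chi\le1$, and hence
$\lambda_j/2\le\lambda_{j+1}\le\lambda_j$. Since $\eta=0$ on $B(a,r)$, each active $a$
satisfies
\begin{equation}\label{core}
v_{j+1}=L_a+\frac{\lambda_j(a)}{16}\,b\qquad\text{on }B(a,r_j).
\end{equation}

\begin{lemma}\label{l-step}
The estimates \eqref{I1} and \eqref{I2} hold at level $j+1$. Moreover, for all $x\in X$,
\begin{align}
|v_{j+1}(x)-v_j(x)|&\le4\ez\lambda_j(x)r_j,\label{S1}\\
\Lip(v_{j+1}-v_j;B(x,r_j/4))&\le8G\lambda_j(x),\label{S2}\\
\Lip(L_{j+1,x}-L_{j,x};B(x,r_j/4))&\le8G[\lambda_j(x)-\lambda_{j+1}(x)].\label{S3}
\end{align}
\end{lemma}

\begin{proof}
On an active ball $B(a,2r)$ we have $|w|\le2h$, and $w^\pm$ are $2G\lambda$-Lipschitz.
At distance at least $3r/2$ from $a$ we have $\eta\ge\lambda r/16\ge3h$. There
$w^\pm\le-h$, so $\chi=0$ and $v_{j+1}=v_j$.

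Consequently, if $d(x,a)>7r/4$ for all active $a$, nothing changes on $B(x,r/4)$. Then
\eqref{S1}--\eqref{S3} and \eqref{I2} at level $j+1$ hold at $x$, because
$8r_{j+1}\le r/4$. Otherwise $B(x,r/4)\subset B(a,2r)$ for an active $a$. In both cases
$\Lip(\chi;B(x,r/4))\le2G/(\ez r)$. As $0\le\chi\le1$, this bound holds on all of $X$.
Therefore
$$\Lip(\log\lambda_{j+1};X)\le\frac1{32r}+\frac{2G}{\ez r}\le\frac1{32r_{j+1}},$$
which is \eqref{I1}.

It remains to consider $x$ with $B(x,r/4)\subset B(a,2r)$ and $a$ active. For fixed
$\eta\ge0$, the function $s\mapsto\sigma(s-\eta)-\sigma(-s-\eta)$ vanishes at $0$ and
has derivative in $[0,1]$. Hence $|v_{j+1}-v_j|\le|w|\le2h$, which gives \eqref{S1}.
Since $\sigma$ is $1$-Lipschitz, \eqref{S2} holds. By \eqref{active} and \eqref{I2},
$$\Lip(L_a-L_{j,x};B(x,r/4))\le G\lambda+2\lambda_j(x)\le4G\lambda_j(x).$$
Together with $\chi\lambda_j=2(\lambda_j-\lambda_{j+1})$, this gives \eqref{S3}.

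To prove \eqref{I2}, introduce the numbers $s^\pm:=\sigma'(w^\pm(x))$, whose sum is
$\chi(x)$, and the functions $R^\pm:=\sigma(w^\pm)-s^\pm w^\pm$. On $B(a,2r)$,
$$v_{j+1}-L_{j+1,x}=[1-\chi(x)](v_j-L_{j,x})+\chi(x)\frac\lambda{16}b
-(s^+-s^-)\eta+R^+-R^-.$$
The second and third terms together have Lipschitz constant at most
$\chi(x)\lambda/4\le\chi(x)\lambda_j(x)/2$. Let $t\le8r_{j+1}$. On $B(x,t)$, the values
of $w^\pm$ lie in the interval of radius $2G\lambda t$ about $w^\pm(x)$. On that
interval, $|\sigma'-s^\pm|\le Gt/(\ez r)$. Thus
$\Lip(R^\pm;B(x,t))\le2G^2\lambda t/(\ez r)$, and
\begin{align*}
\Lip(v_{j+1}-L_{j+1,x};B(x,t))
&\le\Big[1-\frac{\chi(x)}2\Big]\lambda_j(x)
+\Big(1+\frac{8G^2}\ez\Big)\lambda_j(x)\frac tr\\
&\le\lambda_{j+1}(x)\Big(1+\frac t{r_{j+1}}\Big),
\end{align*}
where we used $\lambda_j\le2\lambda_{j+1}$ and $A\ge18G^2/\ez$.
\end{proof}

By \eqref{S1}, the functions $v_j$ converge uniformly to a function $u$, and
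\begin{equation}\label{tail}
|u-v_j|\le8\ez\lambda_jr_j\qquad\text{on }X.
\end{equation}
This $u$ is the new coordinate. We use the normalized functions
$$e_{j,x}:=\frac{u-L_{j,x}-(u-L_{j,x})(x)}{\lambda_j(x)r_j},\qquad
g_{j,x}:=\frac{v_j-L_{j,x}-(v_j-L_{j,x})(x)}{\lambda_j(x)r_j}.$$
We say that $E$ has \emph{Markov constant} $K\ge1$ if
$r_j\Lip(L;B_j(x))\le K\|L\|_{B_j(x)}<\infty$ for all $L\in E$, $j\ge0$ and $x\in X$.

\begin{lemma}\label{l-limit}
For all $j\ge0$ and $x\in X$,
\begin{equation}\label{upper}
r_j\Lip(e_{j,x};B_j(x))\le40G.
\end{equation}
If $E$ has Markov constant $K$ and $G=200K$, then also
\begin{equation}\label{lower}
\dist_{B_j(x)}(e_{j,x},E)\ge\delta/64,
\end{equation}
and $E+\rr u$ has Markov constant $10^5KG/\delta$.
\end{lemma}

\begin{proof}
Let $y,z\in B_j(x)$ with $t:=d(y,z)>0$, and write $\Delta f:=f(y)-f(z)$. Let $k\ge j$
be the least integer with $t>r_k/4$. By \eqref{tail},
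$$|\Delta(u-v_k)|\le32\ez\lambda_j(x)r_k\le\lambda_j(x)t.$$
If $k>j$, then $z\in B(y,r_m/4)$ for $j\le m<k$. Write
$$v_k-v_j=(v_k-v_{k-1})+(v_{k-1}-L_{k-1,y})+(L_{k-1,y}-L_{j,y})-(v_j-L_{j,y}).$$
We estimate the first term by \eqref{S2}, and the second and fourth by \eqref{I2}. For
the third we sum \eqref{S3}, which telescopes. This gives
$|\Delta(v_k-v_j)|\le(16G+4)\lambda_j(y)t$. Finally,
$|\Delta(v_j-L_{j,x})|\le9\lambda_j(x)t$ by \eqref{I2}. Altogether,
$|\Delta(u-L_{j,x})|\le(32G+18)\lambda_j(x)t$, which proves \eqref{upper}.

Suppose that \eqref{lower} fails. Then
$\|u-L\|_{B_j(x)}<\delta\lambda_j(x)r_j/64$ for some $L\in E$. Choose $a\in Z_j$ with
$d(x,a)\le6r_j$, so that $B(a,2r_j)\subset B_j(x)$. By \eqref{tail} and $A\ge1/\delta$,
$$\|v_{j+1}-L\|_{B_j(x)}<\frac\delta{32}\lambda_j(x)r_j
\le\frac\delta{16}\lambda_j(a)r_j.$$
By \eqref{core} and Lemma \ref{l-bump}, $a$ is not active. Hence $v_{j+1}=v_j$ on
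$B(a,2r_j)$, and $L$ satisfies the first condition in \eqref{active}.

By \eqref{tail} we also have $\|v_j-L\|_{B_j(x)}\le\lambda_j(x)r_j$. Write
$v_j-L=\lambda_j(x)r_j(g_{j,x}+L')$ with $L'\in E$. On $B_j(x)$, the function $g_{j,x}$
is $9/r_j$-Lipschitz and bounded by $72$, so $\|L'\|_{B_j(x)}\le73$. Therefore
$$\Lip(v_j-L;B_j(x))\le(9+73K)\lambda_j(x)\le G\lambda_j(a).$$
Thus $a$ is active. This contradiction proves \eqref{lower}.

Finally, let $f=se_{j,x}+L$ with $L\in E$ and $\|f\|_{B_j(x)}\le1$. Then
$|s|\le64/\delta$ by \eqref{lower}, and $\|L\|_{B_j(x)}\le1+320G|s|$ by \eqref{upper}.
Hence $r_j\Lip(f;B_j(x))\le40G|s|+K(1+320G|s|)\le10^5KG/\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-lin}]
\emph{Step 1: the coordinates.} By the doubling property, there are integers $J$ and
$M_0$, depending only on $D$ and $\kappa$, with the following properties for all $r>0$.
\begin{itemize}
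\item Each $(\theta r/2)$-separated set is a union of $J$ sets that are
$6r$-separated.
\item Among any $M_0$ functions on a ball $B(a,2r)$ that vanish at $a$ and are
$3/r$-Lipschitz, two differ by at most $\ez/2$ in the supremum norm.
\end{itemize}
The first follows by greedy colouring. The second follows by rounding the values on a
sufficiently fine net of the ball.

Put $M:=nJM_0$, which also fixes $\delta$. Let $K_0:=1$ and, for $1\le m\le M$,
$$G_m:=200K_{m-1},\qquad K_m:=10^5K_{m-1}G_m/\delta.$$
None of these numbers depends on $A$. We require $A\ge18G_M^2/\ez$.

For each $j\ge0$, split a maximal $(\theta r_j/2)$-separated set into $J$ sets that are
$6r_j$-separated. Enlarge them to maximal $6r_j$-separated sets $Z_j^1,\dots,Z_j^J$.
Divide $\{1,\dots,M\}$ into blocks of size $M_0$, labelled by the pairs $(i,\beta)$
with $1\le i\le n$ and $1\le\beta\le J$.

Let $E_0$ be the space of constants. If $m$ lies in the block $(i,\beta)$, construct
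$u_m$ from the data $E_{m-1}$, $i$, $\{Z_j^\beta\}_j$, $G_m$, and put
$E_m:=E_{m-1}+\rr u_m$. The objects of this construction carry a superscript $m$. By
Lemma \ref{l-limit}, $\dim E_m=m+1$ and $E_m$ has Markov constant $K_m$. Let $E:=E_M$.

\medskip
\emph{Step 2: {\rm(a)} and {\rm(b)} for $r\le r_0$.} The functions
$e^1_{j,x},\dots,e^m_{j,x}$ form a basis of $\{f\in E_m:\ f(x)=0\}$. By \eqref{upper}
and \eqref{lower}, estimating $s_M,s_{M-1},\dots,s_1$ in turn, we obtain
\begin{equation}\label{basis}
\Big\|\sum_{m=1}^Ms_me^m_{j,x}\Big\|_{B_j(x)}\sim|s|,\qquad s\in\rr^M,
\end{equation}
with constants independent of $A$.

Write $Ae^m_{j,x}=\sum_{l\le m}H_{ml}e^l_{j+1,x}$. By \eqref{upper}, the left side is
at most $320G_m$ in absolute value on $B_{j+1}(x)$. By \eqref{basis}, the entries of
the triangular matrix $H$ are therefore bounded independently of $A$. Its diagonal
entries are $\lambda^m_{j+1}(x)/\lambda^m_j(x)\ge1/2$, so $H^{-1}$ is also bounded
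independently of $A$. Using \eqref{basis} again, we find $C_*=C_*(D,\kappa)$ with
$$|f|_{x,8r_j}\le C_*A\,|f|_{x,8r_{j+1}},\qquad f\in E.$$
Now fix $A$ so that all earlier requirements hold and $A^{\gamma-1}\ge C_*$. Iteration
gives $|f|_{x,r}\le(A^2r/t)^\gamma|f|_{x,t}$ for $t\le r\le8r_0$, which is (b). If
$r_{j+1}<r\le r_j$, then
$$r\Lip(f;B(x,2r))\le K_M|f|_{x,8r_j}\ls|f|_{x,r},$$
which is (a).

\medskip
\emph{Step 3: each $a\in Z^\beta_j$ is active at level $j$ for some $m$ in each block
$(i,\beta)$.} Suppose not. For all $m$ in the block, $v^m_{j+1}=v^m_j$ on
$B:=B(a,2r_j)$. By \eqref{tail} at level $j+1$,
$$\|e^m_{j,a}-g^m_{j,a}\|_B\le32\ez/A\le\ez/2.$$
By \eqref{I2}, the $M_0$ functions $g^m_{j,a}$ are $3/r_j$-Lipschitz on $B$, and they
vanish at $a$. Hence $\|g^m_{j,a}-g^l_{j,a}\|_B\le\ez/2$ for some $l<m$ in the block.
It follows that
$$\|g^m_{j,a}-e^l_{j,a}\|_B\le\ez,\qquad
r_j\Lip(g^m_{j,a}-e^l_{j,a};B)\le3+40G_l\le G_m.$$
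Since $e^l_{j,a}\in E_{m-1}$, the function $\lambda^m_j(a)r_j(g^m_{j,a}-e^l_{j,a})$ has
the form $v^m_j-L$ with $L\in E_{m-1}$. So $a$ is active for $m$, a contradiction.

\medskip
\emph{Step 4: {\rm(c)} for $t:=d(x,y)\le r_0$.} Suppose first that $t\ge\theta r_0/2$.
Choose $i$ by \eqref{sep} with $j=-1$, and take $m$ with $v^m_0=\phi^i_{-1}$. By
\eqref{tail},
$$|u_m(x)-u_m(y)|\ge(2^{10}-16)\ez r_0,\qquad |u_m|_{x,t}\le2r_0.$$
So a multiple of $u_m$ satisfies (c).

Otherwise $\theta r_{j+1}/2\le t<\theta r_j/2$ for some $j\ge0$. Choose $i$ by
\eqref{sep}. Choose $\beta$ and $a\in Z_j^\beta$ with $d(x,a)\le\theta r_j/2$, so that
$B(x,t)\subset B(a,\theta r_j)$. Let $m$ be given by Step 3, and put $f:=u_m-L^m_a$ and
$\lambda:=\lambda^m_j(a)$. By \eqref{core}, Lemma \ref{l-bump} and \eqref{tail},
$$\Big|f-\frac\lambda{16}[\phi^i_j-\phi^i_j(a)]\Big|\le16\ez\lambda r_{j+1}
\qquad\text{on }B(a,\theta r_j).$$
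Therefore $|f|_{x,t}\le\lambda r_j$ and
$$|f(x)-f(y)|\ge\frac{\lambda\rho_j}{16}-32\ez\lambda r_{j+1}=32\ez\lambda r_{j+1}.$$
So a multiple of $f$ satisfies (c).

\medskip
\emph{Step 5: all scales.} If $X$ is bounded, take $r_0:=\diam X$, and the proof is
complete. If $X$ is unbounded, fix $x_0\in X$ and let $r_0\to\infty$. The constants
above do not depend on $r_0$. By (b), $|\cdot|_{x_0,1}$ is a norm on
$\{f\in E:\ f(x_0)=0\}$. By John's ellipsoid theorem, this space has a basis
$V^{r_0}=(V_1,\dots,V_M)$ with
$$|s|\le|s\cdot V^{r_0}|_{x_0,1}\le\sqrt M|s|,\qquad s\in\rr^M.$$
By (a) and (b), on each fixed ball the maps $V^{r_0}$ are uniformly Lipschitz for large
$r_0$. Balls are totally bounded, so a subsequence converges uniformly on balls to a
map $V$. The last display, (a) and (b) pass to the limit.

For fixed $x\ne y$, the functions in (c) can be taken of the form
$s^{r_0}\cdot V^{r_0}$. The vectors $s^{r_0}$ are bounded, by (b) applied to a ball
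about $x$ that contains $B(x_0,1)$. Thus (c) passes to the limit as well, and the span
of $1$ and the components of $V$ is the required space.
\end{proof}

Now we prove Theorem \ref{t-chart}.

\begin{proof}[Proof of Theorem \ref{t-chart}]
Suppose that $X$ has a Markov chart. By \eqref{C1}, $U_{x,r}$ maps an $(r/2)$-separated
subset of $B(x,r)$ injectively to a $2^{-\gamma}C^{-1}$-separated subset of a Euclidean
ball of radius $C$. Hence $X$ is doubling. By \eqref{C2} with $Q(\xi)=\xi_1$, some
$y\in B(x,r)$ has $|U_{x,r}(y)|\ge1/(2C_1)$. Then $d(x,y)\ge r/(2CC_1)$, so $X$ is
uniformly perfect.

Conversely, let $1,u_1,\dots,u_M$ be a basis of the space $E$ of Proposition
\ref{p-lin}, and put $U:=(u_1,\dots,u_M)$. Note that (b) remains valid for
$r>\diam X$, since the balls then no longer grow. By (b), $s\mapsto|s\cdot U|_{x,r}$
is a norm on $\rr^M$. By John's theorem we can choose $T_{x,r}$ so that $V:=U_{x,r}$
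satisfies
\begin{equation}\label{john}
|s|\le|s\cdot V|_{x,r}\le\sqrt M|s|,\qquad s\in\rr^M.
\end{equation}

The upper bound in \eqref{C1} follows from (a). For the lower bound, let
$y,z\in B(x,2r)$ with $t:=d(y,z)>0$. By (c), there is $s$ with $s\cdot[V(y)-V(z)]=1$
and $|s\cdot V|_{y,t}\ls1$. By \eqref{john} and (b),
$$|s|\le2|s\cdot V|_{y,4r}\ls(r/t)^\gamma.$$
Hence $|V(y)-V(z)|\ge1/|s|\gtrsim(t/r)^\gamma$.

To prove \eqref{C2}, let $\|Q\|$ denote the largest absolute value of a coefficient of
$Q$. We show by induction on $N$ that, for every $\tau\in(0,1]$, there is
$c(N,\tau)>0$ such that
$$\|Q\circ V\|_{B(x,\tau r)}\ge c(N,\tau)\|Q\|\qquad\text{whenever }\deg Q\le N.$$
Let $\|Q\|=1$. If $|Q(0)|=1$, the claim follows from $V(x)=0$; this covers $N=0$.
Otherwise some first order derivative of $Q$ has norm at least $1$. By induction, there
is $y\in B(x,\tau r/2)$ such that $s:=\nabla Q(V(y))$ satisfies
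$|s|\ge c(N-1,\tau/2)/2$. For $\eta\in(0,\tau/2]$, \eqref{john} and (b) give
$$|s|\le2|s\cdot V|_{y,2r}\ls\eta^{-\gamma}|s\cdot V|_{y,\eta r}.$$
On $B(y,\eta r)$ we have $|V|\ls1$ and $|V-V(y)|\ls\eta$. Taylor's formula thus yields
$$2\|Q\circ V\|_{B(x,\tau r)}\ge|Q\circ V|_{y,\eta r}\ge c'\eta^\gamma-C'\eta^2,$$
where $c',C'>0$ depend only on $D,\kappa,\gamma,N,\tau$. Since $\gamma<2$, a small
fixed $\eta$ completes the induction. The case $\tau=1$ gives \eqref{C2}.
\end{proof}

\section{Proofs of Theorems \ref{t-av} and \ref{t-prop}}\label{s3}

In this section $U$ is any Markov chart of the RD-space $X$. Radii are admissible, and
constants may depend on the degrees involved.

\begin{lemma}\label{l-poly}
Fix $\Lambda\ge1$.

{\rm(i)} For all $P\in\cp_N$,
$$\|P\|_{B(x,\Lambda r)}+r\Lip(P;B(x,\Lambda r))\ls\fint_{B(x,r)}|P|\,d\mu.$$

{\rm(ii)} If $d(x,y)\le\Lambda r$ and $t\le\Lambda r$, then
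$U_{x,r}=U_{x,r}(y)+HU_{y,t}$ for a matrix $H$ with $\|H\|\ls t/r$.

{\rm(iii)} If $d(x,y)\ge r$, then $|U_{x,r}(y)|\gtrsim d(x,y)/r$.
\end{lemma}

\begin{proof}
Iterating \eqref{markov}, we bound the left side of (i) by a multiple of
$m:=\|P\|_{B(x,r/2)}$. Consequently $|P|\ge m/4$ on a ball of radius comparable to $r$
inside $B(x,r)$, and (i) follows from the doubling of $\mu$.

By (i) and \eqref{C1}, $U_{x,r}$ has Lipschitz constant $\ls1/r$ on $B(x,2\Lambda r)$.
So $|HU_{y,t}|\ls t/r$ on $B(y,t)$, where $H:=T_{x,r}T_{y,t}^{-1}$. Now (ii) follows
from \eqref{C2} with $N=1$.

For (iii), put $R:=d(x,y)$. By \eqref{C1} and (ii),
$1\ls|U_{x,R}(y)|\ls(r/R)|U_{x,r}(y)|$.
\end{proof}

To measure smoothness at scale $2^{-k}$, let, for $N\in\nn$ and $k\ge0$,
$$[g]_{N,k}(x):=\inf\big\{\|G\|_{C^N(\rr^M)}:\ g=G\circ U_{x,2^{-k}}\text{ on }
B(x,2^{-k})\big\}.$$
The Leibniz rule and Lemma \ref{l-poly}(ii) give
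$[gh]_{N,k}\ls[g]_{N,k}[h]_{N,k}$ and $[g]_{N,k+1}\ls[g]_{N,k}$. The upper bound in
\eqref{C1} and Taylor's formula give
\begin{align}
|g(x)|+2^{-k}\Lip(g;B(x,2^{-k}))&\ls[g]_{N,k}(x),\label{size}\\
\omega_{N,j}g(x)&\ls2^{-(j-k)N}[g]_{N,k}(x),\qquad j\ge k.\label{taylor}
\end{align}

\begin{lemma}\label{l-av}
For each $\ell\in\nn$ there are weighted averages $S_k=S_{\ell,k}$, of the form stated
in Theorem \ref{t-av}, which reproduce $\cp_{\ell-1}$ and satisfy, for every $N\in\nn$,
\begin{equation}\label{smooth}
[S_kf]_{N,k}(x)\ls\fint_{B(x,2^{1-k})}|f|\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(\rr^M)$ with $0\le\zeta\le1$, equal to $1$ near $0$ and with
sufficiently small support. By Lemma \ref{l-poly}(iii) and \eqref{C1}, the function
$$\psi_{a,r}:=\zeta\circ U_{a,r}\in\mathcal D$$
vanishes outside $B(a,r)$ and equals $1$ on $B(a,c_1r)$, with $c_1\in(0,1)$ independent
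of $a$ and $r$.

Let $r:=2^{-k-1}$, let $a$ run through a maximal $c_1r$-separated set, and put
$\varphi_a:=\psi_{a,r}/\sum_{a'}\psi_{a',r}$. The denominator is at least $1$, and only
a bounded number of its terms are non-zero on $B(a,r)$. By Lemma \ref{l-poly}(ii),
$\varphi_a=\zeta_a\circ U_{a,r}$, where the $\zeta_a$ are smooth, are supported in the
support of $\zeta$, and are uniformly bounded in each $C^N$.

Let $\{P_{a,i}\}_i$ be an orthonormal basis of $\cp_{\ell-1}$ for the normalized
measure on $B(a,r)$. Define
$$\Pi_af:=\sum_iP_{a,i}\fint_{B(a,r)}fP_{a,i}\,d\mu,\qquad
S_kf:=\sum_a\varphi_a\Pi_af.$$
Then $S_k$ reproduces $\cp_{\ell-1}$. By Lemma \ref{l-poly}(i), the $P_{a,i}$ are
uniformly bounded on $B(a,r)$. If $\varphi_a(x)\ne0$, then
$B(a,r)\subset B(x,2^{-k})$. So $S_k$ has the required form.

By \eqref{C2}, $\varphi_a\Pi_af=G_a\circ U_{a,r}$ with
$\|G_a\|_{C^N}\ls\fint_{B(a,r)}|f|\,d\mu$. On $B(x,2^{-k})$, only the boundedly many
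terms with $d(x,a)\le3r$ contribute. Lemma \ref{l-poly}(ii) now gives \eqref{smooth}.
The same bound holds for the sum over any subset of the points $a$.
\end{proof}

Let $\cm$ be the Hardy-Littlewood maximal operator. It is bounded on $L^p$ for
$p\in(1,\infty]$. By the Fefferman-Stein inequality on spaces of homogeneous type
\cite{gly}, it is bounded on $L^p(\ell^q)$ for $p\in(1,\infty)$ and $q\in(1,\infty]$.
Convolution with a geometrically decaying sequence is bounded on every $\ell^q$. Hence,
for $0<\alpha<\beta$,
\begin{equation}\label{hardy}
\Big\|\Big\{\sum_{k=0}^j2^{-(j-k)\beta}\cm h_k+\sum_{k>j}\cm h_k\Big\}_j\Big\|_\alpha
\ls\|\{h_k\}\|_\alpha.
\end{equation}

\begin{lemma}\label{l-sum}
Let $N>\alpha$, $[f_k]_{N,k}\le h_k$ for all $k\ge0$, and $\|\{h_k\}\|_\alpha<\infty$.
Then $f:=\sum_kf_k$ converges in $L^p$, and
$$\|f\|_{L^p}+\|\{\omega_{N,j}f\}_j\|_\alpha\ls\|\{h_k\}\|_\alpha.$$
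\end{lemma}

\begin{proof}
By \eqref{size}, $\|f_k\|_{L^p}\ls2^{-k\alpha}\|\{h_k\}\|_\alpha$. By \eqref{taylor}
and \eqref{size},
$$\omega_{N,j}f\ls\sum_{k=0}^j2^{-(j-k)N}h_k+\sum_{k>j}\cm h_k.$$
Now apply \eqref{hardy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-av}]
Let $f\in L^p$. Put $f_0:=S_0f$ and $h_0:=\cm f$. For $k\ge1$, put
$$f_k:=S_kf-S_{k-1}f,\qquad h_k:=\omega_{\ell,k-2}f.$$
The averages reproduce constants and have bounded weights, so $f=\sum_kf_k$ at every
Lebesgue point. For $k\ge1$, $f_k$ does not change when an element of $\cp_{\ell-1}$ is
subtracted from $f$. Therefore \eqref{smooth} gives, for \emph{every} $N\in\nn$,
\begin{equation}\label{pieces}
[f_k]_{N,k}\ls h_k,\qquad k\ge0.
\end{equation}
Since $h_1\le\cm f$, we have
$\|\{h_k\}\|_\alpha\ls I_\ell:=\|f\|_{L^p}+\|\{\omega_{\ell,k}f\}\|_\alpha$.

Lemma \ref{l-sum} shows that $I_N\ls I_\ell$ for all integers $N,\ell>\alpha$. By
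symmetry, $I_\ell\sim\|f\|_{A^\alpha_{p,q}}$. Also $|f-S_jf|\ls\sum_{k>j}h_k$ almost
everywhere, so $\|\{f-S_jf\}\|_\alpha\ls I_\ell$ by \eqref{hardy}.

For the converse, put $g_k:=f-S_kf$. For $P\in\cp_{\ell-1}$ we have
$f=g_k+P+S_k(f-P)$. Hence \eqref{taylor} and \eqref{smooth} give
$$\omega_{\ell,k+m}f\le\cm g_k+C2^{-m\ell}\omega_{\ell,k-1}f,\qquad k,m\ge0,$$
with $C$ independent of $m$. Fix $\beta\in(\alpha,\ell)$, and then fix $m\ge1$ with
$C2^{-m\ell}\le2^{-(m+1)\beta}$. We iterate the last inequality until the index falls
below $m$, and then use $\omega_{\ell,k}f\le\cm f$. This yields
$$\omega_{\ell,j}f\ls2^{-j\beta}\cm f+\sum_{k=0}^j2^{-(j-k)\beta}\cm g_k.$$
By \eqref{hardy}, $I_\ell\ls\|f\|_{L^p}+\|\{g_k\}\|_\alpha$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-prop}]
We keep the notation $f_k$ and $h_k$, with an integer $\ell>\max\{\alpha,1\}$.

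\medskip
(i) By \cite[Theorems 2.1(ii) and 3.1(ii)]{gkz} with $\sigma=1$, the quasi-seminorms of
$f$ in $\dot N^\alpha_{p,q}$ and $\dot M^\alpha_{p,q}$ are equivalent to the
quasi-norms of $\{2^{k\alpha}\omega_{1,k}f\}_{k\in\zz}$ in $\ell^q(L^p)$ and
$L^p(\ell^q)$, respectively. The terms with $k<0$ are at most $2^{k\alpha}\cm f$. Since
$\lfloor\alpha\rfloor+1=1$, the remaining terms are those of Definition \ref{d-spaces}.

\medskip
(ii) By \eqref{size} and \eqref{pieces}, treating the cases $d(x,y)\le2^{-k}$ and
$d(x,y)>2^{-k}$ separately, we have
$$|f_k(x)-f_k(y)|\ls2^kd(x,y)[h_k(x)+h_k(y)].$$
Summing over $k$ gives the first embedding, because
$\|\sum_k2^kh_k\|_{L^p}\ls\|f\|_{B^1_{p,1}}$. If $f\in M^{1,p}$ and $g$ is as in the
definition of that space, then $\omega_{2,k}f\le\omega_{1,k}f\ls2^{-k}\cm g$. This
gives the second embedding.

\medskip
(iii) If $g\in\mathcal D$, then $[g]_{\ell,0}$ is bounded and has bounded support, by
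Lemma \ref{l-poly}(ii) and (iii). So $g\in A^\alpha_{p,q}$ by Lemma \ref{l-sum}.

Let $p,q<\infty$ and $f\in A^\alpha_{p,q}$. By Lemma \ref{l-sum} and dominated
convergence, $f-S_mf=\sum_{k>m}f_k$ tends to $0$ in $A^\alpha_{p,q}$. Fix $m$ and
$x_0\in X$. The part of the sum $S_mf=\sum_a\varphi_a\Pi_af$ with $d(a,x_0)\le R$ lies
in $\mathcal D$. The remainder $g_R$ satisfies
$[g_R]_{\ell,m}\ls\mathbf 1_{X\setminus B(x_0,R-2)}\cm f$. By Lemma \ref{l-sum}, it
tends to $0$ in $A^\alpha_{p,q}$ as $R\to\infty$. This proves density.

Now let $\psi:=\psi_{a,r}$ with $r=2^{-k}$. Then
$[\psi]_{\ell,k}\ls\mathbf 1_{B(a,2r)}$, and Lemma \ref{l-sum} gives the upper bound.
For the lower bound, fix $m\in\nn$ with $2^m\ge2+3/\kappa$ and let $k\ge m$. Choose $y$
with $3r\le d(a,y)\le3r/\kappa$. Then $\psi=0$ on $B(y,r)$ and $\psi=1$ on $B(a,c_1r)$.
For $x\in B(a,r)$ and $P\in\cp_{\ell-1}$, Lemma \ref{l-poly}(i) on these two balls
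gives
$$1\le|P(a)|+|P(a)-1|\ls\fint_{B(x,2^mr)}|\psi-P|\,d\mu.$$
Thus $\omega_{\ell,k-m}\psi\gtrsim1$ on $B(a,r)$, and the lower bound follows.

\medskip
(iv) Let $\mathcal K(t,f)$ be the $K$-functional of the couple
$(L^p,A^\alpha_{p,q})$. Since $A^\alpha_{p,q}\hookrightarrow L^p$, the interpolation
quasi-norm is equivalent to
$\|\{2^{m\vartheta\alpha}\mathcal K(2^{-m\alpha},f)\}_{m\ge0}\|_{\ell^s}$, and it
dominates $\|f\|_{L^p}$.

The $S_m$ are uniformly bounded on $L^p$, and
$\|g-S_mg\|_{L^p}\ls2^{-m\alpha}\|g\|_{A^\alpha_{p,q}}$ by Theorem \ref{t-av}. Hence
$\|f-S_mf\|_{L^p}\ls\mathcal K(2^{-m\alpha},f)$. By Theorem \ref{t-av} again, the
interpolation space embeds into $B^{\vartheta\alpha}_{p,s}$.

Conversely, write $f=(f-S_mf)+S_mf$ and put $v:=\min\{1,q\}$. By \eqref{pieces} and
Lemma \ref{l-sum},
$$\mathcal K(2^{-m\alpha},f)\ls\sum_{k>m}\|h_k\|_{L^p}
+\Big[\sum_{k=0}^m\big(2^{(k-m)\alpha}\|h_k\|_{L^p}\big)^v\Big]^{1/v}.$$
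Multiply by $2^{m\vartheta\alpha}$ and take the $\ell^s$ quasi-norm. Since
$0<\vartheta\alpha<\alpha$, the result is bounded by a multiple of
$\|\{2^{k\vartheta\alpha}\|h_k\|_{L^p}\}\|_{\ell^s}\ls
\|f\|_{B^{\vartheta\alpha}_{p,s}}$.

\medskip
(v) Let $P,Q\in\cp_{\ell-1}$ be best $L^1$ approximations of $f$ and $g$ on
$B:=B(x,2^{-k})$. By Lemma \ref{l-poly}(i), $\|P\|_B\ls\|f\|_{L^\infty}$. Since
$fg-PQ=(f-P)g+P(g-Q)$ and $PQ\in\cp_{2\ell-2}$,
$$\omega_{2\ell-1,k}(fg)\ls\|g\|_{L^\infty}\,\omega_{\ell,k}f
+\|f\|_{L^\infty}\,\omega_{\ell,k}g.$$
The product estimate now follows from Theorem \ref{t-av}.

For the composition we use the telescoping argument of Meyer \cite{me}. With
$S_{-1}:=0$, we have, almost everywhere,
$$\Theta\circ f=\sum_{k\ge0}m_kf_k,\qquad
m_k:=\int_0^1\Theta'(S_{k-1}f+tf_k)\,dt.$$
By \eqref{smooth} and the chain rule, $[m_k]_{\ell,k}$ is bounded, uniformly in $k$, in
terms of $\Theta$ and $\|f\|_{L^\infty}$. Hence $[m_kf_k]_{\ell,k}$ is at most a fixed
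multiple of $h_k$. Lemma \ref{l-sum} and Theorem \ref{t-av} give
$\Theta\circ f\in A^\alpha_{p,q}$.
\end{proof}

\end{document}
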